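\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\KO}{\widetilde{KO}}
\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Homotopy groups of the space of self-maps of $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine $\pi_n\map_*(G_2,G_2)$ for $2\le n\le 11$, using the stable cell structure of $G_2$, Samelson products and $K$-theory. We also show that the Samelson product governing the $G_2$-gauge groups over $S^4$ has order $504$, which corrects the value $168$ in the literature.
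\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact Lie group and $\map_*(G,G)$ its space of based self-maps, based at the constant map. Its $n$-th homotopy group is $[\Sigma^nG,G]$. These groups occur in two other problems.

(i) For $n\ge1$ they are the homotopy groups of the space of based self-homotopy equivalences of $G$, studied for Lie groups of rank $2$ by Didierjean \cite{D}.

(ii) Let $G$ be simple and simply connected, and let $\iota$ generate $\pi_3(G)$. The gauge group $\mathcal G_k$ of the $G$-bundle of degree $k$ over $S^4$ is the homotopy fibre of the adjoint $G\to\Omega_0^3G$ of $k\langle\iota,1\rangle$, where $\langle\iota,1\rangle\in[\Sigma^3G,G]$ is the Samelson product with the identity \cite{L}.

Maruyama and \=Oshima \cite{MO} computed $[\Sigma^nG,G]$ for $G=\SU(3),\Sp(2)$ and $n\le8$, and K. and H. \=Oshima \cite{OO} continued up to $n=11$. For $G_2$, the case $n=0$ is treated in \cite{O} and the case $n=1$ in \cite[Theorem 2]{MO}. Beyond this, as far as we know, there is only partial information on $n=3$, due to Kishimoto, Theriault and Tsutaya \cite{KTT} and to Kameko \cite{K}. We treat $G_2$ in the whole range $n\le11$.

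\begin{main}\label{main1}
The groups $\pi_n\map_*(G_2,G_2)$ are as follows, the first row being due to \cite{MO}.
$$
\begin{array}{|c|l|}\hline
n&\pi_n\map_*(G_2,G_2)\\ \hline
1&\bZ_2^2\\ \hline
2&\bZ_2^6\oplus\bZ_3\\ \hline
3&\bZ_2\oplus\bZ_4^2\oplus\bZ_8^2\oplus\bZ_9\oplus\bZ_7\\ \hline
4&\bZ_{16}\oplus\bZ_3\oplus\bZ_5\\ \hline
5&\bZ_2^4\oplus\bZ_3^2\\ \hline
6&\bZ_2^4\oplus\bZ_3\\ \hline
7&\bZ_4\\ \hline
8&\bZ\oplus\bZ_2^8\oplus\bZ_8\oplus\bZ_3\oplus\bZ_9\oplus\bZ_7\oplus\bZ_{11}\\ \hline
9&\bZ_2^8\oplus\Gamma\\ \hline
10&\bZ_2^7\oplus\bZ_3\\ \hline
11&\bZ_2^6\oplus\bZ_8^2\oplus\bZ_{32}\oplus\bZ_{27}\oplus\bZ_7^3\oplus\bZ_{11}\\ \hline
\end{array}
$$
\end{main}

Here $\Gamma$ is Mimura's group of order $4$ with $\pi_{23}(G_2)\cong\bZ_2\oplus\Gamma$. It was determined by Miyauchi, Mukai and Ohara \cite{MMO}: $\Gamma=\bZ_4$. We also show that $\pi_{n+14}(G_2)$ is a direct summand for every $n\ge2$, so an answer for all $n$ would contain all the higher homotopy groups of $G_2$.

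\begin{main}\label{main2}
The order of $\langle\iota,1\rangle\in[\Sigma^3G_2,G_2]$ is $504$. The $G_2$-gauge groups $\mathcal G_k$ and $\mathcal G_l$ are $3$-locally homotopy equivalent if and only if $(k,9)=(l,9)$.
\end{main}

This disagrees at the prime $3$ with \cite[Proposition 1.2 (2), Theorem 1.4]{K}, where the order is given as $168$ and the invariant as $(k,3)$; the $3$-primary statements there are quoted from \cite{KTT}. The factor $9$ comes from a short Chern character calculation, Lemma \ref{lower}. At the prime $2$ we recover Kameko's order $8$ by another method.

As in \cite{MO}, we split off the top cell and analyse the remaining skeleton by means of the tables of Toda \cite{T} and Mimura \cite{M}. The use of operations in $K^{-1}(G)$ to restrict unstable homotopy classes is suggested by Bousfield \cite{Bo}. Bounding Samelson products by Chern characters is a standard device; see \cite{HK}.

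\section{Preliminaries}

From now on $G=G_2$ and $\pi_k=\pi_k(G)$. We use Toda's names \cite{T} for elements of homotopy groups of spheres, write $P$ for his $\Delta$, and often omit indices and suspensions. Relations in spheres quoted without reference are in \cite{T}. We identify $[Y,G]$ with $[\Sigma Y,BG]$. Composition with a map to $G$ is additive in that map, and it is additive in the other factor when the source is a suspension. Samelson products are additive in a spherical variable.

We use the fibrations
$$
S^3\xrightarrow{i}\SU(3)\xrightarrow{p}S^5,\quad
\SU(3)\xrightarrow{\hat i}G\xrightarrow{\hat p}S^6,\quad
S^3\xrightarrow{\iota}G\xrightarrow{\varpi}V,\quad
S^5\xrightarrow{j}V\to S^6,
$$
where $V=V_{7,2}$. Let $\partial$ be the boundary operator of the second, so that $p_*\partial$ is that of the fourth and $p_*\partial\iota_6=\pm2\iota_5$. As usual $[x]$ is a lift of $x$ through $p$. The nonzero groups $\pi_k$ with $k\le23$ are the following \cite{M}.
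$$
\begin{array}{|c|c|c||c|c|}\hline
k&\pi_k&\text{generators at }2&k&\pi_k\\ \hline
3&\bZ&\iota&16&\bZ_6\oplus\bZ_2^2\\ \hline
6&\bZ_3&&17&\bZ_8\oplus\bZ_2\\ \hline
8&\bZ_2&a&18&\bZ_{240}\\ \hline
9&\bZ_6&a\eta&19&\bZ_6\\ \hline
11&\bZ\oplus\bZ_2&g,\ b&20&\bZ_2\\ \hline
14&\bZ_{168}\oplus\bZ_2&c,\ b\nu&22&\bZ_{1386}\oplus\bZ_8\\ \hline
15&\bZ_2&c\eta&23&\bZ_2\oplus\Gamma\\ \hline
\end{array}
$$
\centerline{Table 1: $\pi_k(G_2)$}

\smallskip
Locally at $2$ the generators satisfy
$$\hat p a=\eta_6^2,\qquad \hat pg=2P\iota_{13},\qquad b=\hat i[\nu_5^2],\qquad \hat pc=\bar\nu_6+\ve_6 .$$
Since $2[\nu_5^2]=i\ve_3$ by \cite{MT}, we have $\iota\ve_3=2b=0$.

Let $M^k=S^{k-1}\cup_2e^k$ and $M_k=[M^k,G]$. The inclusion of a bottom cell is written $i$ and the collapse onto a top cell $q$. An overline denotes an extension and a tilde a coextension, except where a bar is part of one of Toda's names. The identity of $M^k$ satisfies $2\cdot1=i\eta q$. Hence there is an exact sequence
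\begin{equation}\label{moore}
0\to\pi_k/2\xrightarrow{q^*}M_k\to\{x\in\pi_{k-1}\mid 2x=0\}\to0,\qquad 2\overline x=x\eta q .
\end{equation}
Stably and $2$-locally, $\overline\eta\widetilde\eta=\pm2\nu$ and
\begin{equation}\label{stable}
\pi_{k+1}(M^k)=\bZ_4\{\widetilde\eta\},\quad
\pi_{k+2}(M^k)=\bZ_2^2\{i\nu,\widetilde\eta\eta\},\quad
\pi_{k+4}(M^k)=0 .
\end{equation}

\subsection{$K$-theory}
Let $\phi$ be the $7$-dimensional representation, also regarded as a map $G\to\SO$. Its weights are $0,\pm t_1,\pm t_2,\pm t_3$ with $\sum t_i=0$. Put $s=\frac12\sum t_i^2$ and $w=(t_1t_2t_3)^2$. Then $s$ generates $H^4(BG;\bZ)$, and Newton's formulae give
\begin{equation}\label{chphi}
\ch\phi=7+2s+\frac{s^2}6+\frac{2s^3+3w}{360}+\frac{2s^4+8sw}{20160}+\cdots .
\end{equation}
On a suspension each $\lambda^k$ is additive, and it multiplies the part of $\mathrm{ch}$ in degree $2r$ by $(-1)^{k-1}k^{r-1}$. Let $u\in\KO(\Sigma G)$ be the class of $\phi$, and put $v=-\lambda^2u-2u$. We have $RO(G)=R(G)=\bZ[\phi,\Lambda^2\phi]$. So the image of the augmentation ideal in $\KO(\Sigma G)$ is $\bZ u\oplus\bZ v$, and it is closed under the $\lambda^k$. After complexification, $K^*(G)=\Lambda(u,v)$ by Hodgkin \cite{Ho}.

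Let $x_k$ generate $H^k(G;\bZ)$ for $k=3,11$, with $s$ suspending to $x_3$. The top cell of $G$ splits off stably (see Lemma \ref{embed}), so $\ch(uv)$ generates $H^{14}(G;\bZ)$. It follows that $w$ suspends to $2x_{11}$, for a suitable sign of $x_{11}$, and that
\begin{equation}\label{chuv}
\ch u=2x_3+\tfrac1{60}x_{11},\qquad \ch v=\tfrac12x_{11}.
\end{equation}
These values are due to Watanabe \cite{W}.

Let $L$ be a finite suspension whose cells have dimensions $>10$ and $\equiv2\pmod4$; everything may be localized. For $f:L\to G$ the class $u$ extends to a class $\tilde u\in\KO(\Sigma C_f)$. Write $\ch\tilde u=\ch u+e(f)$. As in \cite{A}, this defines a natural homomorphism
$$e:[L,G]\to\widetilde H^*(\Sigma^2L;\bQ)/\ch\KO(\Sigma^2L).$$
On $\pi_{2r-2}$ its values lie in $\bQ/\bZ$ if $r\equiv0$ and in $\bQ/2\bZ$ if $r\equiv2\pmod4$. Let $\Theta$ be multiplication by $\theta_r=3^{r-1}-2^{r+2}+13$ in degree $2r$. We have
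$$\theta_2=\theta_6=0,\quad\theta_8=3\cdot392,\quad\theta_{12}=9\cdot17864,\quad\theta_{14}=32\cdot3\cdot15925 .$$

\begin{lemma}\label{einv}
\begin{enumerate}
\item Every representative of $e(f)$ satisfies $\Theta e(f)\in\ch\KO(\Sigma^2L)$.
\item If $x\in\pi_{2r-2}$, $2x=0$ and $e(x)\ne0$, then $\phi\overline x\neq0$.
\item If $\gamma$ generates $\pi_{8l+1}(\SO)$, $l\ge1$, then $\gamma\overline\eta\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The operation $\lambda^3+8\lambda^2+13$ acts on $\mathrm{ch}$ as $\Theta$. It kills $u$, because $\theta_2=\theta_6=0$ and $\mathrm{ch}$ is injective on $\bZ u\oplus\bZ v$. So it sends $\tilde u$ to a class coming from $\Sigma^2L$.

(2) Otherwise $u$ extends over $\Sigma C_{\overline x}$, which has no rational cohomology in degree $2r$. Restricting to $\Sigma C_x$ gives $e(x)=0$.

(3) Apply the same argument to a generator $S^{8l-1}\to\SO$ in place of $\phi$, and to the extension $\eta^2\overline\eta$ of $\eta^3$. The real $e$-invariant of $\eta^3$ is nonzero \cite{A}.
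\end{proof}

\subsection{The cell structure}
The group $G$ has cells in dimensions $3,5,6,8,9,11,14$. Put $X=G^{(11)}$, $Q=G^{(6)}$ and $X_n=[\Sigma^nX,G]$.

\begin{lemma}\label{embed}
$\Sigma^4G\simeq\Sigma^4X\vee S^{18}$.
\end{lemma}
\begin{proof}
The manifold $V$ lies in $S^{13}$ with trivial normal bundle, so $V\times\bR^7$ is diffeomorphic to an open subset of $\bR^{18}$. The group $G$ is the set of orthonormal triples $(x,y,z)$ of imaginary octonions with $z\perp xy$. It is thus cut out of $V\times\bR^7$ by four independent equations. The Pontryagin--Thom collapse gives a map $S^{18}\to\Sigma^4G$ of degree one on the top cell.
\end{proof}

Away from $2$ we have $V\simeq S^{11}$ and $X\simeq S^3\cup_\alpha e^{11}$. Here $\alpha$ generates $\pi_{10}(S^3)=\bZ_{15}$, since $\pi_{10}=0$.

At $2$ we have $H^*(G;\bZ_2)=\bZ_2[x_3]/(x_3^4)\otimes\Lambda(Sq^2x_3)$. The Steenrod squares show that $Q$ is stably the cone of $\overline\eta:M^5\to S^3$, and that $X/Q$ is
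$$K=M^9\cup_{\widetilde\eta}e^{11}.$$
Put $K_n=[\Sigma^nK,G]$. The next lemma should be compared with the study of suspensions of $G_2$ in \cite{CP}.

\begin{lemma}\label{cells}
Stably and $2$-locally, $X$ is the cone of a map $(\overline\eta,\ell\sigma q):M^5\vee\Sigma^{-1}K\to S^3$ with $\ell\equiv2\pmod4$.
\end{lemma}
\begin{proof}
All groups in this proof are stable. The cofibration $S^3\to Q\to M^6\xrightarrow{\overline\eta}S^4$ and \eqref{stable} give
$$\pi_7(Q)=0,\qquad\pi_8(Q)\cong\pi_8(M^6),\qquad\pi_{10}(Q)=i_*\pi_{10}(S^3).$$
Multiplication by $\eta$ is injective on $\pi_8(Q)$. Indeed $\widetilde\eta\eta^2\ne0$ in $M^6$, and the element over $i\nu$ is sent to $i\langle\eta,\nu,\eta\rangle=i\nu^2$, which is nonzero because $\pi_{10}(M^6)=0$.

Let $\delta:\Sigma^{-1}K\to Q$ be the attaching map. Its restriction to $M^8$ is $xq$ for some $x\in\pi_8(Q)$, and $x\eta=xq\widetilde\eta=0$. So $x=0$, and $\delta=\ell\,i\sigma q$ for some $\ell$.

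There is now a map $X\to Q\cup_{\ell\sigma}e^{11}$ of degree one on the cells of dimensions $3$ and $11$. In complex $K$-theory, $u|Q$ extends over the target to a class with character $2x_3+tx_{11}$. Restriction to $S^3\cup_{\ell\sigma}e^{11}$ shows that, modulo $\bZ_{(2)}$, the number $t$ is a unit times $2\ell/240$. Pulling back to $X$ and using \eqref{chuv}, we get $t\equiv\frac1{60}$ modulo $\frac12\bZ_{(2)}$. Hence $\ell\equiv2\pmod 4$.
\end{proof}

\section{Generators and relations in $\pi_k(G_2)$}

The $3$-connected cover $Y$ of $G$ has mod $2$ cohomology $\bZ_2[y_8]\otimes\Lambda(Sq^1y_8,Sq^2Sq^1y_8)$ \cite{M}. So $2$-locally its $15$-skeleton is $K$, and we obtain a map $h:K\to G$ which is an isomorphism on homotopy groups in degrees $4$ to $14$. By \eqref{stable}, $b=a\nu_8$, and $g$ has degree $4$, up to a unit, on the top cell of $K$. Also there is $\widetilde\nu\in\pi_{14}(K)$ with $q\widetilde\nu=\nu_{11}$.

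\begin{lemma}\label{phi}
\begin{enumerate}
\item $\phi g$ generates $\pi_{11}(\SO)$, and $\pi_{18}=g\circ\pi_{18}(S^{11})$.
\item $\phi a\ne0$ and $a\eta\overline\eta\ne0$.
\item $e(4c)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{chuv}, the first claim says that $\langle x_{11},g\rangle=\pm120$; in any case this number is divisible by $120$. Its odd part is the order $15$ of $\alpha$.

At $2$, consider the homology spectral sequence of $\mathbb CP^\infty\to Y\to G$. The only nonzero possible target of a differential on $H_{11}(G)$ is $E_{8,2}=\bZ_2$, since $E^4_{0,10}$ is a quotient of $\bZ_5$. So the degree of $h$ on $H_{11}$ divides $2$. As $8$ divides $\langle x_{11},g\rangle$, this degree is $2$ up to a unit, and the first claim follows. Consequently $e(g\gamma)$ has the same order as the real $e$-invariant of $\gamma$, for $\gamma$ in the $7$-stem or the $15$-stem. This gives the second claim.

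(2) If $\phi a=0$, then $2\phi h$ vanishes on $M^9$, so $2\phi h=xq$ with $x\in\pi_{11}(\SO)$. Evaluating on $g$ shows that $2\phi g$ is divisible by $4$, contrary to (1). Thus $\phi a\eta$ generates $\pi_9(\SO)$, and Lemma \ref{einv} (3) applies.

(3) Since $\widetilde K(M^{10})=\bZ_2$, the complex class $2h^*u$ comes from the top cell of $K$. By \eqref{chuv} it comes from a $2$-local generator. So $2e(h\widetilde\nu)$ is a unit times the complex $e$-invariant of $\nu$, which has order $4$. Hence $e(4h\widetilde\nu)\neq0$, and $4h\widetilde\nu=4c$.
\end{proof}

In the rest of this section everything is localized at $2$ unless otherwise stated. Define
$$d=\langle a,a\rangle\in\pi_{16},\qquad m=\overline{4c}\circ\widetilde\eta\in\{4c,2\iota_{14},\eta_{14}\}\subset\pi_{16}.$$

\begin{lemma}\label{sam}
\begin{enumerate}
\item $\varpi a=j\nu_5+\tau\eta_7$, where $\tau\in\pi_7(V)$ and $\tau\nu_7=0$.
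\item $\langle\iota,a\rangle=b$.
\item $\pi_{19}=\bZ_2\{d\nu\}$ and $\pi_{20}=\bZ_2\{c\nu^2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\pi_{10}(V)=0$, because $\pi_{10}$ and $\pi_9(S^3)$ vanish. Also $\varpi_*$ is injective on $\pi_{11}$, because $\iota\ve_3=0$. Let $\tau$ be a lift of $\eta_6$. Then $\varpi a-\tau\eta_7$ is a multiple of $j\nu_5$, which has order at most $2$. The multiple is odd, since $\varpi a\nu_8=\varpi b\ne0$.

(2) We use the relative Samelson product of James \cite{J}, as does \cite{K}. Let $S^3$ act on a space $W$, fixing the base point. For $x\in\pi_k(W)$, the map $S^3\to\Omega^kW$, $z\mapsto zx-x$, defines an element $J(x)\in\pi_{k+3}(W)$. The operation $J$ is additive and natural for equivariant maps, and up to sign it commutes with composition by suspensions.

For $G$ with the conjugation action, $J=\pm\langle\iota,-\rangle$. For $S^5=\SU(3)/S^3$, the element $J(\iota_5)$ is the suspended Hopf map. The maps $\varpi$ and $j$ are equivariant, and $J(\tau)\in\pi_{10}(V)=0$. Therefore $\varpi\langle\iota,a\rangle=j\nu_5^2=\varpi b$.

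(3) By \cite[Theorem 10.3]{T},
$$\pi_{20}(S^6)=\bZ_4\{\sigma''\sigma_{13}\}\oplus\bZ_2\{\bar\nu_6\nu_{14}^2\},\qquad \nu_5\bar\nu_8\nu_{16}\ne0 .$$
Since $\ve_6\nu_{14}=0$, we have $\hat pc\nu^2=\bar\nu_6\nu_{14}^2\ne0$.

The relation $[\iota_9,\iota_9]\nu_{17}=\bar\nu_9\nu_{17}$ gives $d\nu=a\bar\nu_8\nu_{16}$. By (1) and $\eta_7\bar\nu_8=\nu_7^3$, this projects to $j\nu_5\bar\nu_8\nu_{16}$. Now $\bar\nu_6\nu_{14}^2$ lifts to $G$, and $\pi_{12}(S^5)=\bZ_2\{\sigma'''\}$. So $p_*\partial\pi_{20}(S^6)$ lies in the group of order $2$ generated by $\sigma'''\sigma_{12}$. This element suspends to $2\sigma''\sigma_{13}\neq0$, whereas $\nu_5\bar\nu_8\nu_{16}$ suspends to $2\bar\nu_6\nu_{14}^2=0$. Hence $j\nu_5\bar\nu_8\nu_{16}\ne0$.
\end{proof}

\begin{prop}\label{gens}
We have $m\nu=0$, $c\eta^2=a\ve_8$, $m\eta^2=8g\sigma$, and
$$\pi_{16}=\bZ_2^3\{c\eta^2,d,m\},\quad\pi_{17}=\bZ_8\{c\nu\}\oplus\bZ_2\{m\eta\},\quad\pi_{18}=\bZ_{16}\{g\sigma\}.$$
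\end{prop}
\begin{proof}
By \eqref{stable}, $\widetilde\eta\nu=0$, so $m\nu=0$. By Lemmas \ref{phi} (3) and \ref{einv} (2), $\phi\,\overline{4c}=\gamma q$, where $\gamma$ generates $\pi_{15}(\SO)$. Hence $\phi m=\gamma\eta\ne0$ and $\phi m\eta\ne0$.

The elements $c\eta^2$ and $a\ve_8$ both project to $\eta_6^2\ve_8=4\nu_6\sigma_9\neq0$. Both are killed by $\nu^*$ and by $\phi_*$; for the latter, note that $\pi_{14}(\SO)=0$ and that $\ve$ acts trivially on $KO$. Since $d\nu\ne0$, the map $(\nu^*,\phi_*):\pi_{16}\to\bZ_2^2$ is onto. This gives the basis of $\pi_{16}$ and the equality $c\eta^2=a\ve_8$.

Similarly $(\nu^*,\phi_*)$ sends $c\nu$ and $m\eta$ to a basis of $\pi_{20}\oplus\pi_{17}(\SO)$, so these two elements generate $\pi_{17}$. The group $\pi_{18}$ is given by Lemma \ref{phi}. If $m\eta^2=0$, then $m\eta\overline\eta$ comes from the finite group $\pi_{19}$, so it is killed by $\phi_*$. This contradicts Lemma \ref{einv} (3).
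\end{proof}

We need two groups beyond Table 1. The $2$-primary homotopy of $G_2$ in these degrees is also studied in \cite{H,Y}, and we claim no novelty for that part of the next statement. We include a proof, one step of which is used again below.

\begin{prop}\label{high}
Integrally, $\pi_{24}\cong\bZ_2^3\oplus\bZ_3$ and $\pi_{25}\cong\bZ_2\oplus\bZ_{32}\oplus\bZ_7$.
\end{prop}
\begin{proof}
We use the following $2$-primary groups from \cite{T,MT2,M2}.
\begin{gather*}
\pi_{23}(S^3)=\bZ_2^2,\quad\pi_{24}(S^3)=\bZ_2\{\nu'\eta_6\bar\mu_7\},\quad\pi_{25}(S^3)=\bZ_2\{\ve_3\kappa_{11}\},\\
\pi_{23}(S^5)=\bZ_8\{\zeta_5\sigma_{16}\}\oplus\bZ_2^2\{\nu_5\bar\ve_8,\eta_5\bar\mu_6\},\\
\pi_{24}(S^5)=\bZ_8\oplus\bZ_2,\quad\pi_{25}(S^5)\cong\pi_{26}(S^5)\cong\bZ_2^2,\\
\pi_{24}(S^6)=\bZ_8\{\zeta_6\sigma_{17}\}\oplus\bZ_2^2\{P(E\theta)\eta_{23},\eta_6\bar\mu_7\},\quad
\pi_{25}(S^6)=\bZ_8\{\bar\zeta_6\}\oplus\bZ_{32}.
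\end{gather*}
By \cite{MT}, $p_*$ is injective on $\pi_{23}(\SU(3))$, and $p_*\pi_{22}(\SU(3))\subset2\pi_{22}(S^5)$. Hence $p_*\partial$ kills $P(E\theta)\eta_{23}$ and $\eta_6\bar\mu_7$, and
\begin{equation}\label{image}
p_*\partial\pi_{24}(S^6)=\bZ_4\{2\zeta_5\sigma_{16}\}.
\end{equation}
So the kernel of $\partial$ on $\pi_{24}(S^6)$ is $\bZ_2^3$.

The boundary operator of $p$ sends $\nu_5\bar\mu_8$ to $\nu'\eta_6\bar\mu_7$, and it maps $\pi_{24}(S^5)$ onto $\pi_{23}(S^3)$. Thus $\pi_{24}(\SU(3))\cong2\pi_{24}(S^5)=\bZ_4$. This group is generated by $\partial\bar\zeta_6$, whose projection to $S^5$ is stably $\pm2\bar\zeta$. It follows that $\pi_{24}=\bZ_2^3$ and $\hat p_*\pi_{25}=\bZ_2\oplus\bZ_{32}$.

Next we show that $\hat i_*\pi_{25}(\SU(3))=0$. Since $\iota\ve_3=0$, we have $\partial\nu_6^2=i\ve_3$. So $\partial(\nu_6^2\kappa_{12})$ generates $i_*\pi_{25}(S^3)$, a subgroup of index at most $2$ in $\pi_{25}(\SU(3))$. If $\partial$ is not onto, there is therefore $y\in\pi_{26}$ with $\hat py\equiv P\rho_{13}$ modulo $\nu_6^2\kappa_{12}$.

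As $2\rho_{13}=\Sigma^4\rho'$, the element $4y-g\circ\Sigma^2\rho'$ comes from $\pi_{26}(\SU(3))$. That group is killed by $8$, since $4\pi_{26}(S^3)=0$ by James' exponent theorem. So $32e(y)=8e(g\circ\Sigma^2\rho')$. The right side is nonzero, because the real $e$-invariant of $2\rho$ has order $16$. But Lemma \ref{einv} (1) gives $\theta_{14}e(y)=0$, that is, $32e(y)=0$. This contradiction settles the prime $2$.

At odd primes we use $S^3\to G\to S^{11}$. The odd parts of $\pi_{23}(S^3)$, $\pi_{24}(S^3)$ and $\pi_{25}(S^{11})$ vanish. Those of $\pi_{24}(S^{11})$, $\pi_{25}(S^3)$ and $\pi_{26}(S^{11})$ are $\bZ_3$, $\bZ_{105}$ and $\bZ_{15}$. It remains to see that the boundary operator is injective on this $\bZ_{15}$.

At $5$ the image is generated by $\alpha_1(3)\alpha_2(10)$, which is nonzero \cite[Chapter XIII]{T}. At $3$, let $y\in\pi_{26}$. Lemma \ref{einv} (1) gives $3e(y)=0$. The class $v$ comes from a generator of $K^{-1}(S^{11})$, and the top coefficient of the character of its extension $-\lambda^2\tilde u-2\tilde u$ is $(2^{13}-2)e(y)=0$. So $\varpi y$ has trivial $e$-invariant, and $\varpi y=0$.
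\end{proof}

\begin{lemma}\label{ceps}
$c\ve\notin2\pi_{22}$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then $c\eta\ve=0$. We have $c\sigma\in\pi_{21}=0$, so also $c\eta^2\sigma=0$ and $c\nu^3=c(\eta\ve+\eta^2\sigma)=0$.

The bracket $\{c\eta^2,2\iota_{16},\nu_{16}^2\}$ now has zero indeterminacy, by Proposition \ref{gens}. It contains $c\eta\circ\{\eta,2\iota_{16},\nu^2\}$, which is zero since the $8$-stem is generated by $\ve$ and $\eta\sigma$. On the other hand $c\eta^2=a\ve_8$ and $\bar\ve_8\in\{\ve_8,2\iota_{16},\nu_{16}^2\}$. Hence $a\bar\ve_8=0$.

But $\eta_7\bar\ve_8=\nu_7\sigma_{10}\nu_{17}^2$ by \cite[Lemma 12.10]{T}, so Lemma \ref{sam} (1) gives $\varpi a\bar\ve_8=j\nu_5\bar\ve_8$. This is nonzero by \eqref{image}.
\end{proof}

\section{$[\Sigma^nK,G_2]$}

This section is $2$-local. Let $T_k=\widetilde\eta^*:M_k\to\pi_{k+1}$. There is an exact sequence
\begin{equation}\label{Kseq}
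0\to\operatorname{Coker}T_{n+10}\xrightarrow{q^*}K_n\to\operatorname{Ker}T_{n+9}\to0 .
\end{equation}
We have $T_k(xq)=x\eta$ and $T_k(x\overline\eta)=\pm2x\nu$. By \eqref{stable}, the image of $T_k$ is killed by $\nu^*$. We shall prove the following table. Its first row follows from \eqref{moore} and Proposition \ref{gens}, apart from the structure of $M_{17}$, which is found in Section \ref{sub8}.
$$
{\small\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|}\hline
n&2&3&4&5&6&7&8&9&10&11\\ \hline
M_{n+6}&\bZ_2&\bZ_4&\bZ_2&\bZ_2^2&\bZ_2&0&\bZ_2^2&\bZ_2^3&\bZ_4\oplus\bZ_2^2&\bZ_4\oplus\bZ_2^3\\ \hline
K_n&\bZ_2^2&\bZ_4\oplus\bZ_8&0&\bZ_2^2&\bZ_2^2&\bZ_8&\bZ_2^4&\bZ_2^4&\bZ_2^2&\bZ_8\oplus\bZ_2^2\\ \hline
\end{array}}
$$
\centerline{Table 2: $[M^{n+6},G_2]$ and $[\Sigma^nK,G_2]$ at $2$}

\smallskip
Let $r:K\to C=S^9\cup_\eta e^{11}$ collapse the bottom cell. Then $2r=\widetilde2q$, where $\widetilde2\in\pi_{11}(C)$ has degree $2$ on the top cell. Let $\sigma_C:\Sigma^8C\to\Sigma C$ be $\sigma_8\wedge1_{\mathbb CP^2}$. Since the $4$-stem and the $5$-stem vanish, restriction is an isomorphism
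\begin{equation}\label{two}
[\Sigma^{k-6}K,S^k]\cong[M^{k+3},S^k]=\bZ_2^2\{\nu q,\eta\overline\eta\}\qquad(k\ge9).
\end{equation}

\subsection{$K_n$ $(n=2,3,4)$}
As $\pi_{12}=\pi_{13}=0$, we have $K_2\cong M_{11}$. The map $T_{14}$ is onto, with kernel $\bZ_2\{b\nu q\}$, and $M_{13}=0$. So $K_4=0$.

The group $K_3$ is an extension of $M_{12}=\bZ_2\{\overline b\}$ by $\pi_{14}$. By \eqref{stable}, the map $\nu\wedge1:M^{12}\to M^9$ extends to $f:\Sigma^3K\to M^9$, and $\overline af$ restricts to $b$. By \eqref{two}, $qf$ is the composite of $\Sigma^3r$ with an extension of $\nu$ over $\Sigma^3C$. Hence, in the stable range,
$$2f=i\eta qf=i\langle\eta,\nu,\eta\rangle q=i\nu^2q .$$
So $2\overline af=b\nu q$, and $K_3=\bZ_4\{\overline af\}\oplus\bZ_8\{cq\}$.

\subsection{$K_n$ $(n=5,6)$}
The image of $T_{15}$ contains $c\eta^2$ and $m$. The image of $T_{16}$ contains $2c\nu$ and $m\eta$. Both images are killed by $\nu^*$, so
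$$\operatorname{Coker}T_{15}=\bZ_2\{d\},\qquad\operatorname{Coker}T_{16}=\bZ_2\{c\nu\}.$$
Counting orders, $\operatorname{Ker}T_{15}\cong\operatorname{Ker}T_{16}\cong\bZ_2$. The maps $\widetilde\nu^*:K_5\to\pi_{19}$ and $\widetilde\nu^*:K_6\to\pi_{20}$ split \eqref{Kseq}, by Lemma \ref{sam} (3). So both groups are $\bZ_2^2$.

\subsection{$K_7$}
The group $M_{17}$ is killed by $4$, and $T_{17}(2\overline m)=m\eta^2=8g\sigma$. So the image of $T_{17}$ is $4\pi_{18}$. Thus $K_7$ has order $8$ and contains $\bZ_4\{g\sigma q\}$.

Since $2a=0$, we can write $2h=h_1r$ with $h_1:C\to G$. Then $4h=h_1\widetilde2q$. Evaluation on $g$ shows that $h_1\widetilde2$ is a unit multiple of $g$ modulo $b$. Let $h_1':\Sigma C\to BG$ be the adjoint of $h_1$, and put $f=h_1'\circ\sigma_C\circ\Sigma^8r\in K_7$. Then
$$2f=h_1'\circ\sigma_C\circ\Sigma^8\widetilde2\circ q .$$
The elements $\sigma_C\circ\Sigma^8\widetilde2$ and $\pm\Sigma\widetilde2\circ\sigma_{12}$ of $\pi_{19}(\Sigma C)$ agree stably. So they differ by a multiple of $i[\iota_{10},\iota_{10}]$. Its image in $BG$ has order at most $2$, because $\pi_{10}(BG)=\bZ_2$. Hence $2f$ is an odd multiple of $g\sigma q$, and $K_7=\bZ_8\{f\}$.

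\subsection{$K_n$ $(n=8,9,10)$}\label{sub8}
The kernel of $T_{17}$ has order $8$. By \eqref{two}, $c\nu q$ and $c\eta\overline\eta$ extend to elements of order $2$ in $K_8$. The Samelson product $\langle a,h\rangle\in K_8$ has order $2$ and restricts to $d$ on $S^{16}$. The restrictions of these three elements to $M^{17}$ are independent. So \eqref{Kseq} splits for $n=8$, and
\begin{equation}\label{M17}
M_{17}=\bZ_4\{\overline m\}\oplus\operatorname{Ker}T_{17},\qquad
\operatorname{Ker}T_{17}=\bZ_2^3\{c\nu q,c\eta\overline\eta,\overline d\}.
\end{equation}

By \eqref{moore}, $M_{18}$ has order $8$ and is generated by $c\eta^2\overline\eta$, $m\overline\eta$ and $g\sigma q$. We extend each of them to an element of order $2$ in $K_9$.

For $c\eta^2\overline\eta$ use \eqref{two}. For $m\overline\eta$, note that $i\overline\eta:M^{18}\to M^{17}$ extends to $f:\Sigma^9K\to M^{17}$, because $i\overline\eta\widetilde\eta=\pm2i\nu=0$. The map $qf$ vanishes on $M^{18}$, so it is a multiple of $\nu q$. Hence $2f=i\eta qf=0$, and we take $\overline mf$. For $g\sigma q$, extend $g$ to $\overline g:\Sigma^2C\to G$ and take $\overline g\circ\Sigma\sigma_C\circ\Sigma^9r$. Twice this element is $\pm\overline g\circ\Sigma^2\widetilde2\circ\sigma q$, which vanishes as $\pi_{13}=0$.

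So $T_{18}=0$, $M_{18}=\bZ_2^3$, and \eqref{Kseq} splits for $n=9$. Finally $M_{19}=\bZ_2^2\{d\nu q,m\eta\overline\eta\}$, and $T_{19}=0$ because $\nu\eta=\eta\nu=0$. We obtain
$$K_8\cong\pi_{19}\oplus\bZ_2^3,\qquad K_9\cong\pi_{20}\oplus\bZ_2^3,\qquad K_{10}\cong M_{19}.$$

\subsection{$K_{11}$}
The group $M_{20}$ has order $4$. Its element $c\nu^2q$ extends to an element of order $2$ in $K_{11}$ by \eqref{two}. The element $\langle a\nu,h\rangle\in K_{11}$ has order $2$ and restricts to $d\nu$ on $S^{19}$. So $K_{11}\cong\bZ_2^2\oplus\operatorname{Coker}T_{21}$.

The generator of $M_{21}=\bZ_2$ is $c$ composed with an extension of $\nu^2$. Its image under $T_{21}$ lies in $c\circ\langle\nu^2,2,\eta\rangle=\{c\ve\}$, since $c\sigma=0$. By Lemma \ref{ceps}, the quotient of $\pi_{22}=\bZ_8\oplus\bZ_2$ by $c\ve$ is $\bZ_8$. This completes Table 2.

\section{$\pi_n\map_*(G_2,G_2)$}

We prove the following table of the groups $X_n=[\Sigma^nX,G]$, and then add the top cell.
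$$
\begin{array}{|c|c||c|c|}\hline
n&X_n&n&X_n\\ \hline
2&\bZ_2^3&7&\bZ_4\\ \hline
3&\bZ_4^2\oplus\bZ_8\oplus\bZ_9\oplus\bZ_7&8&\bZ\oplus\bZ_2^7\oplus\bZ_3\\ \hline
4&0&9&\bZ_2^7\\ \hline
5&\bZ_2^3\oplus\bZ_3&10&\bZ_2^4\\ \hline
6&\bZ_2^3\oplus\bZ_3&11&\bZ_2^5\oplus\bZ_8^2\oplus\bZ_{27}\oplus\bZ_7^2\oplus\bZ_{11}\\ \hline
\end{array}
$$
\centerline{Table 3: $[\Sigma^nX,G_2]$}

\subsection{The odd primary components}
Away from $2$ there is an exact sequence
$$\pi_{n+4}\xrightarrow{\alpha^*}\pi_{n+11}\to X_n\to\pi_{n+3}\xrightarrow{\alpha^*}\pi_{n+10}.$$
For $5\le k\le15$, Table 1 allows $\alpha^*:\pi_k\to\pi_{k+7}$ to be nonzero only if $k=9$ or $11$. For $k=11$ it is onto, by Lemma \ref{phi} (1). For $k=9$ it is zero. Indeed $\pi_9$ is generated by $\iota\alpha_1(3)\alpha_1(6)$, and $\alpha_1(6)\alpha_2(9)$ is divisible by $3$ in $\pi_{16}(S^6)_{(3)}=\bZ_9$.

At primes $\ge7$ the complex $X$ is a wedge of spheres. So only two extensions remain, both at $3$. For $n=3$ the group has order $9$. It is cyclic by Lemma \ref{lower} below, since $[\Sigma^3G,G]_{(3)}\cong(X_3)_{(3)}$ by Table 1 and Lemma \ref{embed}.

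For $n=11$ the group has order $27$. Let $f$ extend $\iota\alpha_3(3)$, and write $e(f)=e_1z_{16}+e_2z_{24}$, where the $z_k$ are the generators of $H^*(\Sigma^{13}X)$ corresponding to $x_3,x_{11}$. By \eqref{chuv}, the lattice of indeterminacy is spanned by $z_{16}+\frac1{120}z_{24}$ and $z_{24}$. The $e$-invariant detects $\alpha_3$, so $e_1$ has $3$-adic valuation $-1$. By Lemma \ref{einv} (1),
$$\theta_{12}e_2\equiv\theta_8e_1/120\pmod{\bZ_{(3)}}.$$
Hence $e_2$ has valuation $-3$. Thus $9e(f)\ne0$, and the group is $\bZ_{27}$.

\subsection{The $2$-primary components for $n\le10$}
By Lemma \ref{cells} and the suspension theorem,
\begin{equation}\label{wedge}
\Sigma^n(X/S^3)\simeq M^{n+6}\vee\Sigma^nK\qquad(n\ge2).
\end{equation}
So there is an exact sequence
$$\pi_{n+4}\xrightarrow{D_n}M_{n+6}\oplus K_n\to X_n\to\operatorname{Ker}D_{n-1}\to0 .$$
For $n\le3$ the source of $D_n$ is zero. For $n\ge4$ the connecting map $\Sigma^{n+1}(X/S^3)\to S^{n+5}$ is in the stable range. Mapping into $BG$, we get
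$$D_n(x)=(x\overline\eta,\ \ell x\sigma q).$$
Since $\ell$ is even and $\pi_{21}=0$, the second component vanishes for $n\le11$, $n\ne7$. The maps $D_n$ with nonzero source are as follows.
\begin{itemize}
\item $D_4(a)=a\overline\eta$ generates $M_{10}$.
\item $D_5(a\eta)=a\eta\overline\eta$ is nonzero, by Lemma \ref{phi} (2).
\item $D_7(b)=0$, and $D_7(g)=\ell g\sigma q$ is the element of order $2$ in $K_7$, since $\ell\equiv2\pmod4$.
\item $D_{10}(c)=c\overline\eta$ generates a summand $\bZ_4$ of $M_{16}$, since $2c\overline\eta=c\eta^2q$. Also $D_{10}(b\nu)=0$, since $[M^{16},S^{11}]=0$.
\item $D_{11}(c\eta)=c\eta\overline\eta$.
\end{itemize}
Thus $X_n=\operatorname{Coker}D_n$ for $2\le n\le10$, $n\ne8$, and Table 2 gives these groups.

For $n=8$ we have an extension of $\operatorname{Ker}D_7=\bZ_{(2)}\{2g\}\oplus\bZ_2\{b\}$ by $\bZ_2^6$. It splits, because $\langle a,1\rangle$ has order $2$ and restricts to $b$ by Lemma \ref{sam} (2).

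\subsection{The $2$-primary component for $n=11$}
We have an exact sequence
$$0\to M_{17}/(c\eta\overline\eta)\oplus K_{11}\to X_{11}\to\bZ_2^2\{4c,b\nu\}\to0 .$$
The element $\langle a\nu,1\rangle$ has order $2$ and restricts to $b\nu$. It remains to study a lift of $4c$.

By Lemma \ref{cells}, $\Sigma^{11}X$ is the union along $S^{14}$ of $\Sigma^{11}Q$ and the cone $N$ of $\ell\sigma q:\Sigma^{10}K\to S^{14}$. Since $\pi_{21}=0$, the map $4c$ extends to $y_0:S^{14}\cup_\sigma e^{22}\to G$, and $2y_0=xq$ for some $x\in\pi_{22}$. Pull $y_0$ back along the evident map $N\to S^{14}\cup_\sigma e^{22}$, which has degree $\ell$ on the top cell, and subtract $(\ell/2)xq$. The result extends $4c$ over $N$ and has order $2$. Glue it to any extension of $4c$ over $\Sigma^{11}Q$, and call the result $y\in X_{11}$.

Then $2y$ is the image of a pair $(n_1,n_2)\in M_{17}\oplus K_{11}$. The map $K_{11}\to[N,G]$ is injective, because $\pi_{15}\circ\ell\sigma=0$. Hence $n_2=0$.

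On $S^{14}\cup_\eta e^{16}$ we can write $y=(2c)\circ\overline2+zq$, where $\overline2$ extends $2\iota_{14}$ and $z\in\pi_{16}$. On this subcomplex, \cite[Proposition 1.9]{T} gives
$$2y=(4c)\circ\overline2\in\{4c,2\iota_{14},\eta_{14}\}\circ q .$$
Hence $n_1|S^{16}\equiv m$ modulo $c\eta^2$. By \eqref{M17}, $n_1$ generates a summand $\bZ_4$ of $M_{17}$ complementary to $\operatorname{Ker}T_{17}$. Therefore
$$X_{11}\cong\bZ_8\{y\}\oplus\bZ_2^2\oplus K_{11}\oplus\bZ_2\cong\bZ_2^5\oplus\bZ_8^2 .$$
This completes Table 3.

\subsection{The top cell}

\begin{prop}\label{top}
$[\Sigma^nG,G]\cong X_n\oplus\pi_{n+14}$ for every $n\ge2$.
\end{prop}
\begin{proof}
For $n\ge4$ this follows from Lemma \ref{embed}. That lemma, with $BG$ as target, also shows that
\begin{equation}\label{topseq}
0\to\pi_{n+14}\xrightarrow{q^*}[\Sigma^nG,G]\to X_n\to0
\end{equation}
is exact for $n=3$, and hence that $q^*$ is injective for $n=2$. The odd parts of $\pi_{17}$ and $X_2$ vanish, so we now localize at $2$.

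Let $n=3$. The retraction given by Lemma \ref{embed} need not be additive. Let $Z$ be the triple suspension of $G$ with its bottom cell collapsed. Then $[\Sigma^3G,G]=[\Sigma Z,BG]$, since $\pi_6=\pi_7=0$. Composition with a map $S^{18}\to\Sigma Z$ of degree one defines a function $R:[\Sigma^3G,G]\to\pi_{17}$ with $R(xq)=x$. By the Hilton--Milnor theorem,
$$R(2f)=2R(f)+\beta(f),\qquad\beta(f)=[f,f]\circ H,$$
for a fixed $H\in\pi_{18}(\Sigma Z\wedge Z)=\pi_{18}(\Sigma M^9\wedge M^9)$. This is a stable group killed by $4$. So $\beta(2f)=4\beta(f)=0$. As $\pi_{17}=\bZ_8\oplus\bZ_2$, it follows that
$$R(4f)=4R(f)+2\beta(f)\in4\pi_{17},\qquad R(8f)=0 .$$
Therefore each generator of $X_3=\bZ_4^2\oplus\bZ_8$ lifts to an element of the same order, and \eqref{topseq} splits.

Let $n=2$, and put $Z=\Sigma^2(G/G^{(5)})$. By \eqref{wedge}, $Z\simeq(S^8\vee\Sigma^2K)\cup e^{16}$. The attaching map is stably trivial, so it is a multiple of $[\iota_8,\iota_8]$. The multiple is zero, because cup squares vanish in the suspension $Z$. Thus
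$$[Z,G]\cong\pi_8\oplus K_2\oplus\pi_{16}=\bZ_2^6 .$$
Since $[\Sigma^2G^{(5)},G]=0$, this group maps onto $[\Sigma^2G,G]$ and onto $X_2$. Hence \eqref{topseq} is an exact sequence of elementary abelian $2$-groups, and it splits.
\end{proof}

Theorem \ref{main1} follows from Tables 1 and 3 and Propositions \ref{high} and \ref{top}.

\section{The Samelson product $\langle\iota,1\rangle$}

The following lemma uses only Section 2.

\begin{lemma}\label{lower}
If $k\langle\iota,1\rangle=0$, then $504$ divides $k$.
\end{lemma}
\begin{proof}
The hypothesis says that the Whitehead product of $k\in\pi_4(BG)$ and the canonical map $\Sigma G\to BG$ vanishes. So these two maps extend to $F:S^4\times\Sigma G\to BG$. Let $z$ generate $H^4(S^4)$. Since $H^8(\Sigma G;\bQ)=0$, we have $F^*s=kz+x_3$ and $F^*w=2x_{11}$, where $x_3,x_{11}$ are regarded as classes on $\Sigma G$. By \eqref{chphi} and \eqref{chuv}, the component of $F^*\phi$ in $\KO(S^4\wedge\Sigma G)$ has character
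$$kz\Big(\frac{x_3}3+\frac{x_{11}}{1260}\Big)=z\Big(\frac k6\,\ch u-\frac k{252}\,\ch v\Big).$$
As $u,v$ form a basis of $\widetilde K(\Sigma G)$, we get $k=252t$ with $t\in\bZ$.

Moreover $\KO(S^4\wedge\Sigma G)\cong[G,\Sp]$, so $42t\,u-tv$ is symplectic. The classes $2u$ and $2v$ are symplectic too. If $t$ were odd, there would thus be a map $f:X\to\Sp$ with character $\frac12x_{11}$.

Such a map vanishes on $S^3$. So $f|Q$ comes from $[M^6,\Sp]$. This group is generated by $\gamma\overline\eta$ with $\gamma\in\pi_4(\Sp)$, and so it maps trivially to $[Q,\Sp]$. Since $\pi_8(\Sp)=\pi_9(\Sp)=0$, the map $f$ factors through the top cell of $X$. Its character is then an integral multiple of $x_{11}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1}, $504$ kills $[\Sigma^3G,G]$. With Lemma \ref{lower} this gives the order.

Now localize at $3$, and let $\partial_k:G\to\Omega_0^3G$ be the adjoint of $k\langle\iota,1\rangle$. If $(k,9)=(l,9)$, then $\partial_k$ and $\partial_l$ differ by a power map of $\Omega^3_0G$ which is an equivalence. So $\mathcal G_k\simeq\mathcal G_l$.

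Since $\langle\iota,\iota\rangle$ generates $\pi_6$, we have $\pi_2(\mathcal G_k)=\bZ_{(k,3)}$. It remains to show that $\mathcal G_3$ is not equivalent to $\mathcal G_0\simeq G\times\Omega^4G$. As $\pi_7=0$, the projections of $\mathcal G_0$ and $\mathcal G_3$ to $G$ are isomorphisms on $\pi_3$. An equivalence would therefore give a self-map of $G$ which lifts to $\mathcal G_3$ and is an isomorphism on $\pi_3$. By \eqref{chuv}, the degrees of any self-map on $x_3$ and $x_{11}$ are congruent modulo $3$. So this self-map is an equivalence, and $\partial_3$ is null-homotopic. This contradicts the fact that $\langle\iota,1\rangle$ has order $9$ at $3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} J. F. Adams, On the groups $J(X)$ IV, Topology 5 (1966).
\bibitem{Bo} A. K. Bousfield, The $K$-theory localizations and $v_1$-periodic homotopy groups of $H$-spaces, Topology 38 (1999).
\bibitem{CP} F. R. Cohen and F. P. Peterson, Suspensions of Stiefel manifolds, Quart. J. Math. Oxford 35 (1984).
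\bibitem{D} G. Didierjean, Homotopie de l'espace des \'equivalences d'homotopie, Trans. Amer. Math. Soc. 330 (1992).
\bibitem{HK} H. Hamanaka and A. Kono, Unstable $K^1$-group and homotopy type of certain gauge groups, Proc. Roy. Soc. Edinburgh Sect. A 136 (2006).
\bibitem{H} Y. Hirato, J. Lee, T. Miyauchi, J. Mukai and M. Ohara, The 23-rd and 24-th homotopy groups of the $n$-th rotation group, arXiv:2107.00154.
\bibitem{Ho} L. Hodgkin, On the $K$-theory of Lie groups, Topology 6 (1967).
\bibitem{J} I. M. James, The topology of Stiefel manifolds, Cambridge University Press, 1976.
\bibitem{K} M. Kameko, The $2$-local homotopy types of $G_2$-gauge groups, arXiv:2512.06696.
\bibitem{KTT} D. Kishimoto, S. Theriault and M. Tsutaya, The homotopy types of $G_2$-gauge groups, Topology Appl. 228 (2017).
\bibitem{L} G. E. Lang, The evaluation map and EHP sequences, Pacific J. Math. 44 (1973).
\bibitem{MO} K. Maruyama and H. \=Oshima, Homotopy groups of the spaces of self-maps of Lie groups, J. Math. Soc. Japan 60 (2008), 767--792.
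\bibitem{M2} M. Mimura, On the generalized Hopf homomorphism and the higher composition, Part II, J. Math. Kyoto Univ. 4 (1965).
\bibitem{M} M. Mimura, The homotopy groups of Lie groups of low rank, J. Math. Kyoto Univ. 6 (1967), 131--176.
\bibitem{MT2} M. Mimura and H. Toda, The $(n+20)$-th homotopy groups of $n$-spheres, J. Math. Kyoto Univ. 3 (1963).
\bibitem{MT} M. Mimura and H. Toda, Homotopy groups of $\SU(3)$, $\SU(4)$ and $\Sp(2)$, J. Math. Kyoto Univ. 3 (1964), 217--250.
\bibitem{MMO} T. Miyauchi, J. Mukai and M. Ohara, On Mimura's extension problem, arXiv:1705.00273.
\bibitem{O} H. \=Oshima, Self homotopy group of the exceptional Lie group $G_2$, J. Math. Kyoto Univ. 40 (2000).
\bibitem{OO} K. \=Oshima and H. \=Oshima, Homotopy groups of the spaces of self-maps of Lie groups II, Kodai Math. J. 32 (2009), 530--546.
\bibitem{T} H. Toda, Composition methods in homotopy groups of spheres, Ann. of Math. Studies 49, Princeton, 1962.
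\bibitem{W} T. Watanabe, Chern characters on compact Lie groups of low rank, Osaka J. Math. 22 (1985).
\bibitem{Y} J. Yang, Y. Hirato, J. Lee, T. Miyauchi, J. Mukai and M. Ohara, The art of Toda brackets: a journey through the homotopy groups of $\SO(n)$ in degrees 23--29, arXiv:2610.28447.
\end{thebibliography}
\end{document}
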